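\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\GG{{\mathcal G}}
\def\one{{\mathbf 1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newenvironment{fact}[1]{\vskip3pt\noindent\textbf{Theorem (#1).}\ \itshape}{\vskip3pt}
\newenvironment{remark}{\vskip3pt\noindent\textbf{Remark.}\ }{\vskip3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Nyquist rate in high dimensions]{The Nyquist rate for Besov and Paley--Wiener classes in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal density in the $L^2$ sampling inequalities of Strichartz and of Jaming and Malinnikova as the dimension tends to infinity. Stable sampling of the critical Besov class $B^{d/2}_{2,1}(\R^d)$ requires exactly four times Landau's density. For Sobolev classes the factor is the sharp Gagliardo--Nirenberg constant. For functions with spectrum in a ball $\Omega$, a well separated set of density $D$ with sampling bounds $A,B$ satisfies
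$\sqrt A+\sqrt{|\Omega|}\le\sqrt D\le\sqrt B-\sqrt{|\Omega|}$ in the limit. Dilates of one sequence of periodic sets attain all these bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main results}
We begin with the best known restriction on sampling. Put $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$, let $\Omega=B(0,R)\subset\R^d$, and let $PW_\Omega$ be the space of $f\in L^2(\R^d)$ with $\hat f$ supported in $\Omega$. A \emph{weighted set} is a countable set $\Lambda\subset\R^d$ with weights $w_\lambda>0$. It is \emph{unweighted} if all $w_\lambda=1$. It \emph{samples} a class $\mathcal C$ with bounds $A,B>0$ and \emph{ratio} $B/A$ if
\begin{equation}\label{eq:samp}
A\|f\|_2^2\le\|f\|_\Lambda^2:=\sum_{\lambda\in\Lambda}w_\lambda|f(\lambda)|^2\le B\|f\|_2^2,\qquad f\in\mathcal C.
\end{equation}
The lower and upper Beurling densities $D^\mp(\Lambda)$ count points without weights.

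\begin{fact}{Landau, \cite{La}}
A separated unweighted set that samples $PW_\Omega$ has $D^-(\Lambda)\ge|\Omega|$.
\end{fact}

Strichartz \cite{St} discovered that a bound on a derivative can replace the restriction on the spectrum, and read the resulting inequality as an uncertainty principle. Jaming and Malinnikova lowered the smoothness to the critical one. For $p=2$ and point samples their result is the following.

\begin{fact}{Jaming--Malinnikova, \cite{JM}}
Suppose that the cubes of side $2b$ centred on $\Lambda$ cover $\R^d$ with bounded multiplicity. Then $\Lambda$ samples the class $\|f\|_{\dot B^{d/2}_{2,1}}\le N\|f\|_2$ whenever $b^{d/2}N<\delta$. Here $\delta$ and the ratio depend only on $d$ and the multiplicity.
\end{fact}

As they point out, the density obtained in this way is not optimal. We determine the optimal one in the limit $d\to\infty$. An exact answer requires a definite norm, and we use the equivalent norm given by best approximation,
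\[
\|f\|_{\dot B^{d/2}_{2,1}}=\int_0^\infty\|\hat f\|_{L^2(|\xi|>r)}\dd(r^{d/2}).
\]
For fixed $0<\theta<1$ and $s=d/(2\theta)$, consider
\[
\mathcal B=\{f\in L^2:\|f\|_{\dot B^{d/2}_{2,1}}\le R^{d/2}\|f\|_2\},\qquad
\mathcal H_\theta=\{f\in L^2:\||\xi|^s\hat f\|_2\le R^s\|f\|_2\}.
\]
Both classes contain $PW_\Omega$, and neither contains the Paley--Wiener space of a larger ball. Set
\[
\Theta(\mathcal B)=4,\qquad
\Theta(\mathcal H_\theta)=\frac{\pi\theta}{\sin\pi\theta}\,\theta^{-\theta}(1-\theta)^{\theta-1},\qquad \Theta(PW_\Omega)=1.
\]

\begin{theorem}\label{th:besov}
Let $\mathcal C$ be $\mathcal B$ or $\mathcal H_\theta$, and let $\Theta=\Theta(\mathcal C)$.
\begin{enumerate}
\item[(i)] Fix $\kappa$ and $\eps>0$. For large $d$, every weighted set that samples $\mathcal C$ with ratio at most $\kappa$ has $D^-(\Lambda)\ge(\Theta-\eps)|\Omega|$.
\item[(ii)] Fix $\rho>\Theta$ and $\kappa>\bigl(\frac{\sqrt\rho+\sqrt\Theta}{\sqrt\rho-\sqrt\Theta}\bigr)^2$. For large $d$, some unweighted periodic set of density $\rho|\Omega|$ samples $\mathcal C$ with ratio at most $\kappa$.
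\end{enumerate}
\end{theorem}

For instance, the critical factor for $s=d$ is $\pi$, whereas on the line Wirtinger's inequality gives the factor $1$. For bandlimited functions we obtain a sharp strengthening of Landau's theorem.

\begin{theorem}\label{th:pw}
Fix $K,\delta,\eps>0$ and let $d$ be large. If a nonempty unweighted set satisfies the upper bound in \eqref{eq:samp} on $PW_\Omega$ with $B\le K|\Omega|$, then
\[
\sqrt{D^+(\Lambda)}\le\sqrt B-(1-\eps)\sqrt{|\Omega|}.
\]
If it also satisfies the lower bound, and its points are at least $\delta d/R$ apart, then
\[
\sqrt{D^-(\Lambda)}\ge\sqrt A+(1-\eps)\sqrt{|\Omega|}.
\]
\end{theorem}

The length $d/R$ is, up to an absolute factor, the radius of a ball of volume $1/|\Omega|$. So the separation asked for is an arbitrarily small fraction of the natural spacing. The shape of $\Omega$ matters, since for a cube a lattice has $A=B=D^\pm=|\Omega|$.

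Theorem \ref{th:pw} and Theorem \ref{th:constr} below show that, among well separated unweighted sets, the oversampling needed for any ratio $\kappa>1$ tends to $\bigl(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\bigr)^2$. For $\kappa\le2$ we can also rule out any gain from weights or clusters.

\begin{theorem}\label{th:weights}
Let $\mathcal D_d(\kappa)$ be the infimum of $D^-(\Lambda)/|\Omega|$ over all weighted sets that sample $PW_\Omega$ with ratio at most $\kappa$. For $1<\kappa\le2$,
\[
\lim_{d\to\infty}\mathcal D_d(\kappa)=\Bigl(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Bigr)^2.
\]
\end{theorem}

All the existence statements come from one construction. For $g\ge0$ write $\|f\|_g^2=\int|\hat f|^2/g$. Following Beurling \cite{Be}, put
\[
\|f\|_*=\inf\Bigl\{\Bigl(\int g\Bigr)^{1/2}\|f\|_g:\ g\ge0\text{ radial and nonincreasing}\Bigr\}.
\]

\begin{theorem}\label{th:constr}
There is an absolute constant $c>0$ with the following property. For every $\eps>0$, all large $d$ and every $D>0$, there is an unweighted periodic set $\Lambda\subset\R^d$ of density $D$ and separation at least $c\sqrt d\,D^{-1/d}$ such that
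\[
\bigl|\,\|f\|_\Lambda-\sqrt D\,\|f\|_2\bigr|\le(1+\eps)\|f\|_*+\eps\sqrt D\,\|f\|_2
\]
for all $f\in L^2$ with $\|f\|_*<\infty$. In particular, both inequalities of Theorem \ref{th:pw} are sharp for small $\delta$.
\end{theorem}

Here is how these results relate to earlier work. The sparsification theorem of Batson, Spielman and Srivastava \cite{BSS} gives $\mathcal D_d(\kappa)\le\bigl(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\bigr)^2$ in every dimension; see \cite[Proposition 4.3]{LP}, and \cite{NOU,BV} for earlier frames built by sparsification. In the other direction, the ball has no Riesz basis of exponentials when $d\ge2$ \cite{OC}; see also \cite{Wa}. The papers \cite{LP,Re} give variational descriptions of the trade-off between density and stability. For balls of high dimension, \cite{LP} bounds the exponential growth rate of $\mathcal D_d(\kappa_d)$ when $\kappa_d-1$ is exponentially small. We know of no earlier determination of the limit for a fixed $\kappa>1$, or of the critical density of a Besov or Sobolev class in high dimension.

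The constants above are those of Gaussian random measurements \cite{Go}. Our lower bounds say that no arrangement of points does better, in analogy with the Alon--Boppana theorem for graphs \cite{Ni}. The main step is Lemma \ref{lem:orth}: two frequencies coupled by a stable sampling set are either almost parallel or almost orthogonal. It was suggested by the decorrelation principle of Torquato and Stillinger \cite{TS}, by the locality of the self-energy in infinite dimensions \cite{MV}, and by the classical Poisson limits in \cite{RA,BeSS}. The use of a trace per unit volume goes back to Landau's method.

After a preliminary computation, Section 2 proves the necessary conditions. Section 3 contains the construction.

\subsection{Preliminaries on radial weights and Besov norms}
We measure frequencies by the volume $t=|B(0,|\xi|)|$. A \emph{profile} is a function $\psi(t)$ on $[0,\infty)$ that does not depend on $d$. We identify it with a radial function on $\R^d$ and with the corresponding Fourier multiplier, so that $\int\psi\dd\xi=\int_0^\infty\psi\dd t$. A profile is called \emph{smooth} if it is $C^\infty$, compactly supported and constant near $0$. Constants $C$ do not depend on $d$.

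From now on $|\Omega|=1$, which a dilation achieves. Then $R\sim\sqrt{d/2\pi e}$. Put $\mathcal E(t_0)=\int_{t>t_0}|\hat f|^2$. The classes $\mathcal B$ and $\mathcal H_\theta$ become
\[
\int_0^\infty\sqrt{\mathcal E(t)}\dd\sqrt t\le\|f\|_2\qquad\text{and}\qquad\int t^{1/\theta}|\hat f|^2\le\|f\|_2^2 .
\]
For $g=(t^{1/\theta}+b)^{-1}$ we have
\begin{equation}\label{eq:beta}
\int g=\frac{\pi\theta}{\sin\pi\theta}\,b^{\theta-1},\qquad\int g^2=\frac{1-\theta}{b}\int g .
\end{equation}

\begin{lemma}\label{lem:star}
In each of the three classes, $\|f\|_*^2\le\Theta\|f\|_2^2$.
\end{lemma}

\begin{proof}
For $PW_\Omega$ take $g=\one_{[0,1]}$. For $\mathcal H_\theta$ use \eqref{eq:beta} with $b=(1-\theta)/\theta$, so that $\|f\|_g^2\le\|f\|_2^2/\theta$. For $\mathcal B$ let $y(x)=\sqrt{\mathcal E(x^2)}$ and $1/g(x^2)=\int_0^x\dd x'/y(x')$. Then $\|f\|_g^2=\int y$. By Cauchy--Schwarz, $g(x^2)\le4x^{-4}\int_0^xx'^2y(x')\dd x'$, whence $\int g\dd t\le4\int y$.
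\end{proof}

Theorem \ref{th:constr} and this lemma give Theorem \ref{th:besov}(ii), the upper bound in Theorem \ref{th:weights}, and the sharpness of Theorem \ref{th:pw}.

\section{Sampling and uncertainty in high dimensions}

We argue by contradiction along a sequence of dimensions $d\to\infty$ and pass to subsequences freely. For each $d$ we have a weighted set satisfying the upper bound in \eqref{eq:samp} on $PW_\Omega$, with $B$ independent of $d$. In particular $\sum w_\lambda\delta_\lambda$ is translation bounded. Choose cubes $Q_k$, with sides tending to infinity, for which $\#(\Lambda\cap Q_k)/|Q_k|$ tends to $\rho=D^-(\Lambda)$ or $\rho=D^+(\Lambda)$, as required. In all our applications $\rho$ may be assumed bounded.

\subsection{A trace per unit volume}
Let $\mathcal A$ be the algebra of bounded operators $X$ on $L^2(\R^d)\oplus\ell^2(\Lambda)$ with $\|[\one_{Q_k},X]\|_{HS}^2=o(|Q_k|)$ as $k\to\infty$. It is closed under adjoints and inverses. Let $\mathcal I$ be the ideal of those $X\in\mathcal A$ with $\|X\one_{Q_k}\|_{HS}^2=O(|Q_k|)$. Fix a free ultrafilter. For a sum $X$ of products of two elements of $\mathcal I$, put
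\[
\tau(X)=\lim_k|Q_k|^{-1}\tr(\one_{Q_k}X\one_{Q_k}).
\]
Inserting $\one_{Q_k}$ between the two factors changes the trace by $o(|Q_k|)$. Hence $\tau$ is a positive trace. We write $\langle X,Y\rangle=\tau(XY^*)$ and $\|X\|_\tau^2=\tau(XX^*)$.

Let $Vf=(\sqrt{w_\lambda}f(\lambda))_\lambda$ and let $P=\one_{[0,1]}$ be the projection onto $PW_\Omega$. For a matrix $E$ on $\ell^2(\Lambda)$ put
\[
\nu_E=V^*EV,\qquad T_E=P\nu_EP,\qquad\nu=\nu_1,\qquad T=T_1,\qquad G=VPV^*.
\]
The operator $V$ is unbounded, and frequency cutoffs are understood wherever needed. If $\psi\in L^2(\R^d)$, then $\psi$ and $V\psi$ belong to $\mathcal I$ whenever they are bounded. This follows from their kernels by dominated convergence. We have
\begin{equation}\label{eq:traces}
\tau(1_{\ell^2})=\rho,\qquad\|\psi\|_\tau^2=\int|\psi|^2,\qquad\|V\psi\|_\tau^2=m\int|\psi|^2,\qquad m:=\tau(T)\le B.
\end{equation}
For unweighted sets $m=\rho$.

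Define $\partial_jX=\frac{2\pi iR}{d}[X,x_j]$. These are $*$-derivations with $\partial_jV=0$, and on Fourier multipliers they act as $\frac Rd\frac{\partial}{\partial\xi_j}$. Since $x_j$ is bounded on each $Q_k$,
\begin{equation}\label{eq:parts}
\tau(\partial_jX)=0.
\end{equation}
A sequence of self-adjoint matrices $E\in\mathcal I$ is \emph{slow} if $\|E\|\le C$, $\partial_jE\in\mathcal I$, and $\|\partial E\|_\tau^2:=\sum_j\|\partial_jE\|_\tau^2\to0$. Real polynomials in a slow matrix are slow.

Let $Z$ be a standard Gaussian vector in $\R^d$, and for integers $L\ge1$ put
\[
\psi_{L,d}(\xi)=\mathbb P\bigl(\xi+\tfrac Rd\sqrt{2L}\,Z\in\Omega\bigr),\qquad G_L=V\psi_{L,d}V^*.
\]
The bound $B$ holds for every translate of $\Omega$, so $0\le G_L\le B$. The function $\psi_{L,d}$ is radial and nonincreasing. Expanding $|\xi+\frac Rd\sqrt{2L}Z|^2$ shows that, as a function of $t$, it converges pointwise to
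\[
\psi_L(t)=\mathbb P\bigl(\log t+L+\sqrt{2L}\,Z_1\le0\bigr)>0 .
\]
Both functions have integral $1$, so the convergence holds in $L^1$. Two consequences will be used. First, $\|V\psi\|\le C(\psi)$ for every bounded compactly supported profile $\psi$. Second, $\int_0^1\psi_L\to0$ as $L\to\infty$.

The next lemma provides a matrix that records the weights and clusters of $\Lambda$.

\begin{lemma}\label{lem:M}
Along a subsequence there is a slow matrix $M$, $0\le M\le B$, with
\[
\lim_{L\to\infty}\limsup_{d\to\infty}\|G_L-M\|_\tau=0.
\]
For every continuous function $e$ we have $\tau(Ge(M))=\tau(Me(M))+o(1)$. If the sets are unweighted and $\delta d/R$-separated, one can take $M=1$.
\end{lemma}

\begin{proof}
Put $y=(2\pi R|\lambda-\lambda'|/d)^2$. The matrix $G_L$ is the entrywise product of $G$ and $e^{-Ly}$, and $\|\partial E\|_\tau$ is the norm of the entrywise product of $E$ and $\sqrt y$. Also $\|G\|_\tau\le B$. For $L'\ge L$ it follows that
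\[
\|G_L-G_{L'}\|_\tau^2\le\|G_L\|_\tau^2-\|G_{L'}\|_\tau^2,\qquad\|\partial G_L\|_\tau^2\le B^2/L .
\]
We may assume that $\|G_L\|_\tau$ has a limit $a_L$ for each $L$. These limits decrease to some $a_\infty$. Take $M=G_{L_d}$, where $L_d\to\infty$ so slowly that $\|M\|_\tau\to a_\infty$. This proves the first claim.

For slow $E$ we have $|\tau((G-G_L)E)|\le B\sqrt L\,\|\partial E\|_\tau\to0$. This gives the second claim for polynomials, hence for all $e$. In the separated unweighted case, $\|G_L-1\|_\tau\le Be^{-4\pi^2\delta^2L}$.
\end{proof}

\subsection{Orthogonality of interacting frequencies}
Left and right multiplication by Fourier multipliers are commuting $*$-representations for the inner product $\langle\cdot,\cdot\rangle$. For a finite sum $F(\xi,\xi')=\sum\psi_i(\xi)\psi_i'(\xi')$ of continuous compactly supported functions, put $F\circ X=\sum\psi_iX\psi_i'$. By the spectral theorem there is a positive measure $\mu_X$ on $\R^d\times\R^d$ with
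\[
\langle F\circ X,X\rangle=\int F\dd\mu_X,\qquad\|F\circ X\|_\tau^2=\int|F|^2\dd\mu_X .
\]
We use the variables
\[
u=\log t,\qquad u'=\log t',\qquad n=\xi/|\xi|,\qquad n'=\xi'/|\xi'|,\qquad c=n\cdot n'.
\]
A \emph{cutoff} is a real function of $u$ in $C_c^\infty(\R)$, independent of $d$. A \emph{word} of length $k$ is a product
\[
X=\nu_{E_1}\phi_1\nu_{E_2}\cdots\phi_{k-1}\nu_{E_k}
\]
with slow matrices $E_i$ and real smooth profiles $\phi_i$.

\begin{lemma}\label{lem:orth}
For every word $X$ and cutoff $\beta$,
\[
\|c(1-c)\circ(\beta X\beta)\|_\tau\to0 .
\]
\end{lemma}

\begin{proof}
We use induction on the length. For cutoffs $\beta_1,\beta_2$, the operator $X\beta_2$ is $V^*$ times a uniformly bounded operator. So \eqref{eq:traces} gives
\begin{equation}\label{eq:marg}
\int\beta_1(u)^2\beta_2(u')^2\dd\mu_X\le C\int_\R\beta_1(u)^2e^u\dd u,
\end{equation}
where $C$ does not depend on $\beta_1$. In particular the measures $\mu_X$ are locally bounded in the variables $(u,u',c)$. Let $\mu$ be a weak limit of $c^2(1-c)^2\mu_X$ on $\R^2\times[-1,1]$. It gives no mass to $c=0$ or $c=1$, and we must show that it vanishes.

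\emph{Step 1: integration by parts.} Let $F=c^2(1-c)^2F_0$, where $F_0=\beta_1(u)\beta_2(u')p(c)$ and $p$ is a real polynomial. Since $u=d\log(|\xi|/R)$,
\begin{multline*}
\frac Rd\sum_j\Bigl(\frac\partial{\partial\xi_j}+\frac\partial{\partial\xi_j'}\Bigr)(n_jF)\\
=e^{-u/d}\Bigl(\frac{d-1}dF+F_u\Bigr)+e^{-u'/d}\Bigl(cF_{u'}+\frac{1-c^2}dF_c\Bigr).
\end{multline*}
Take $\beta=1$ near the supports of $\beta_1,\beta_2$. Apply \eqref{eq:parts} to $((n_jF)\circ X)(\beta X\beta)^*$ and sum over $j$. This gives
\begin{equation}\label{eq:ward}
\int(F+F_u+cF_{u'})\dd\mu_X+2\re\Bigl\langle F\circ X,\sum_jn_j\beta(\partial_jX)\beta\Bigr\rangle=O(1/d).
\end{equation}

\emph{Step 2: the second term in \eqref{eq:ward} tends to zero.} Expand $\partial_jX$ by Leibniz's rule. The row $(n_j)_j$ has norm one, so a term in which the derivative falls on $E_i$ is $O(\|\partial E_i\|_\tau)$. For $k=1$ there are no other terms.

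If the derivative falls on $\phi_i$, write $X=X'\phi_iX''$ with shorter words $X',X''$. Then $\partial_j\phi_i=n_je^{-u/d}\dot\phi_i$, where the dot denotes the derivative in $u$. Take a cutoff $\beta'$ equal to $1$ on the support of $\dot\phi_i$. The contribution to $\sum_jn_j\beta(\partial_jX)\beta$ is $SY$, where
\[
S=c\circ(\beta X'\beta'),\qquad Y=e^{-u/d}\dot\phi_iX''\beta .
\]
The map $Y\mapsto c\circ Y=\sum n_jYn_j$ does not increase operator norms, so $\|S\|$, $\|Y\|$ and $\|c\circ Y\|$ are bounded. By the induction hypothesis for $X'$,
\[
\sum_j\|[n_j,S]\|_\tau^2=2\int(1-c)\dd\mu_S\to0 .
\]
Therefore
\[
\|c\circ(SY)-S(c\circ Y)\|_\tau=\Bigl\|\sum_j[n_j,S]Yn_j\Bigr\|_\tau\le\|Y\|\Bigl(\sum_j\|[n_j,S]\|_\tau^2\Bigr)^{1/2}\to0 .
\]
The same holds with $c\circ Y$ in place of $Y$. Hence $c(1-c)\circ(SY)=S\,(c(1-c)\circ Y)+o(1)$, and this tends to zero by the induction hypothesis for $X''$. As $F$ is divisible by $c(1-c)$, we get $\langle F\circ X,SY\rangle\to0$.

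\emph{Step 3: the limiting equation.} Steps 1 and 2, applied to $X$ and to $X^*$, give
\[
\int(F_0+\partial_uF_0+c\,\partial_{u'}F_0)\dd\mu=0=\int(F_0+\partial_{u'}F_0+c\,\partial_uF_0)\dd\mu .
\]
Replace $F_0$ by $cF_0$ in the second identity and subtract it from the first:
\[
\int\bigl(F_0+(1+c)\partial_uF_0\bigr)(1-c)\dd\mu=0 .
\]
Let $\sigma$ be the marginal of $\beta_2(u')^2(1-c)\mu$ in $(u,c)$. Then $(1+c)\partial_u\sigma=\sigma$. Thus $\sigma$ gives no mass to $c=-1$, and elsewhere
\[
\sigma=e^{u/(1+c)}\dd u\,\sigma_0(\mathrm dc)
\]
for some positive measure $\sigma_0$. By \eqref{eq:marg}, $\int e^{-uc/(1+c)}\sigma_0(\mathrm dc)\le C$ for all real $u$. Letting $u\to\pm\infty$ shows that $\sigma_0$ is carried by $c=0$. Since $\mu$ gives no mass to $c=0$ or $c=1$, we conclude that $\mu=0$.
\end{proof}

\subsection{A monotonicity inequality}
All our lower bounds follow from the next statement.

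\begin{proposition}\label{pr:mono}
Let $g\ge0$ be a bounded nonincreasing profile with compact support. Let $W=\nu_E-q$ and $\tilde W=\nu_{\tilde E}-\tilde q$, with $E,\tilde E$ slow and $q,\tilde q\in\R$ fixed. Suppose that $H=1+g^{1/2}Wg^{1/2}\ge\eta$ for a fixed $\eta>0$, and put $J=g^{1/2}H^{-1}g^{1/2}$. Define $h_d$ by
\[
\tau(\psi\tilde WJ\tilde W)=\int_0^\infty\psi h_d\dd t
\]
for bounded compactly supported profiles $\psi$. Then $0\le h_d\le C$, and every weak-$*$ limit of $h_d$ is nonincreasing.
\end{proposition}

\begin{proof}
The bounds follow from \eqref{eq:traces}. We may assume that $g^{1/2}$ is smooth. Indeed, approximate it from below in $L^2(\mathrm dt)$ by smooth nonincreasing profiles. This keeps $H\ge\min(\eta,1)$ and changes $J$ little in $\|\cdot\|_\tau$, uniformly in $d$.

We have
\begin{equation}\label{eq:res}
gWJ=JWg=g-J,\qquad(1-JW)(1+gW)=1 .
\end{equation}
Differentiation gives $\partial_jJ=(1-JW)(\partial_jg)(1-WJ)-J(\partial_jW)J$. With $Y=\tilde W(1-JW)$ it follows that
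\[
\partial_j(\tilde WJ\tilde W)=Y(\partial_jg)Y^*+\text{terms containing $\partial_jE$ or $\partial_j\tilde E$}.
\]
Let $\beta\ge0$ be a cutoff. Apply \eqref{eq:parts} to $n_j\beta\tilde WJ\tilde W$ and sum over $j$:
\begin{equation}\label{eq:mono}
\int(\beta+\dot\beta)h_d\dd t=\int\beta(u)\,|\dot g(u')|\,c\dd\mu_Y+o(1).
\end{equation}
Since $\eta\le H\le C$, polynomials in $H$ approximate $H^{-1}$ in norm, uniformly in $d$. Between cutoffs, $Y$ is therefore approximated in $\|\cdot\|_\tau$ by linear combinations of words and of multipliers, and for a multiplier $c=1$. So Lemma \ref{lem:orth} holds for $Y$. We may thus replace $c$ by $c^2$ in \eqref{eq:mono}, and the right side is at least $-o(1)$. Finally $\beta+\dot\beta=\frac{\mathrm d}{\mathrm dt}(t\beta)$, and $t\beta$ is an arbitrary nonnegative test function on $(0,\infty)$.
\end{proof}

Below, a real continuous function $e$ is identified with the matrix $e(M)$, and $T_e$ is regarded as an operator on $PW_\Omega$.

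\begin{corollary}\label{cor:master}
Suppose that $T_e-z\ge\eta>0$. Put $J=(T_e-z)^{-1}P$ and $\Pi=VJV^*$. Then for every real continuous $\tilde e$ and every $\tilde z\in\R$,
\begin{equation}\label{eq:master}
\tau(M\tilde e^2\,\Pi)\le\tau\bigl((T_{\tilde e}-\tilde z)J(T_{\tilde e}-\tilde z)\bigr)+o(1).
\end{equation}
\end{corollary}

\begin{proof}
By uniform approximation we may take $e,\tilde e$ to be polynomials. Apply Proposition \ref{pr:mono} with $g=\one_{[0,1]}$, $W=\nu_e-z-1$ and $\tilde W=\nu_{\tilde e}-\tilde z$. The trace on the right of \eqref{eq:master} is $\int_0^1h_d$. Let $\psi=\psi_L\one_{(1,t_1)}$. Then $\psi J=0$ and $\int\psi\le1$, so
\[
\tau(V\psi V^*\,\tilde e\,\Pi\,\tilde e)=\int\psi h_d\le\int_0^1h_d+o(1).
\]
By \eqref{eq:traces}, replacing $V\psi V^*$ by $G_L$ costs at most $C\|\psi-\psi_{L,d}\|_1$. Let $d$, then $t_1$, then $L$ tend to infinity, and use Lemma \ref{lem:M}.
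\end{proof}

\subsection{Some corollaries: the necessary densities}

\begin{proof}[Proof of Theorem \ref{th:besov}(i)]
Scale the weights so that $A=1$ and $B=\kappa$. Let $g$ be as in Proposition \ref{pr:mono} and put $q=\int g/\int g^2$. Suppose that for some $q'>q$,
\begin{equation}\label{eq:cone}
\|f\|_g^2\le q'\|f\|_2^2\quad\Longrightarrow\quad f\in\mathcal C .
\end{equation}
We claim that $\liminf\rho\ge q\int g$.

By \eqref{eq:cone}, $q'\|f\|_\Lambda^2+\|f\|_g^2\ge q'\|f\|_2^2$ for every $f$ with $\|f\|_g<\infty$. Fix $\sigma>0$ and let $W=\tilde W=(q+\sigma)\nu-q$. Then
\[
H\ge1-q/q'+\sigma g^{1/2}\nu g^{1/2}.
\]
So the proposition applies, and $\Pi=VJV^*$ satisfies $\sigma\Pi\le1$. Put $w=(q+\sigma)m-q$. From \eqref{eq:res},
\[
\int gh_d=w\int g-\tau(JW),\qquad\int g^2h_d=w\int g^2-\int g+\tau(J).
\]
Hence
\[
\int g(1-qg)h_d=q\int g-(q+\sigma)\tau(\Pi)\ge q\int g-\frac{q+\sigma}\sigma\rho .
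\]
The function $g(1-qg)$ has integral zero, and is first nonpositive and then nonnegative. By the proposition the left side is at most $o(1)$. Letting $\sigma\to\infty$ proves the claim.

For $\mathcal H_\theta$ take $g=\one_{[0,t_1]}(t^{1/\theta}+b)^{-1}$ with $0<b<(1-\theta)/\theta$, and $q'=b+1$. Then \eqref{eq:cone} holds. By \eqref{eq:beta}, $q\to b/(1-\theta)<q'$ as $t_1\to\infty$. If we then let $b\to(1-\theta)/\theta$, the product $q\int g$ tends to $\Theta(\mathcal H_\theta)$.

For $\mathcal B$ take $b=(1+\ell/2)^{-2}$ and $g=\one_{[0,b(e^\ell-1)]}(t+b)^{-1}$. Then $\int g=\ell$ and $q=b\ell/(1-e^{-\ell})<q':=b(\ell+1)$. If $\|f\|_2=1$ and $\|f\|_g^2\le q'$, then $\int\mathcal E\dd t\le b\ell$, and
\[
\int_0^\infty\sqrt{\mathcal E}\dd\sqrt t\le\sqrt b+\frac12\sqrt{b\ell}\,\Bigl(\int_b^{be^\ell}\frac{\mathrm dt}t\Bigr)^{1/2}=1 .
\]
So \eqref{eq:cone} holds. Finally $q\int g\ge b\ell^2\to4$ as $\ell\to\infty$.
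\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pw}]
We first show that, for arbitrary weighted sets and fixed $z>B$,
\begin{equation}\label{eq:upper}
\tau\bigl(M(\sqrt z-\sqrt M)^{-2}\bigr)\le1+o(1).
\end{equation}
Use Corollary \ref{cor:master} with $J=(z-T)^{-1}P$, $\tilde z=\sqrt z$ and $\tilde e=(\sqrt z-\sqrt M)^{-1}$. With $S=(z-G)^{-1}\ge0$ we have $\Pi=zS-1$, so
\[
\tau(\tilde e^2\Pi G)-\tau(\tilde e\,\Pi\,\tilde eG)=\tfrac z2\,\tau\bigl(S[\tilde e,G]S[\tilde e,G]^*\bigr)\ge0 .
\]
Also $\Pi G=z\Pi-G$ and $z\tau(J)=1+\tau(\Pi)$. The trace on the right of \eqref{eq:master} is therefore
\[
\tau(\tilde e\,\Pi\,\tilde eG)-2\sqrt z\,\tau(\tilde e\,\Pi)+z\tau(J)\le1-\tau(\tilde e^2G)+\tau\bigl((\sqrt z\,\tilde e-1)^2\Pi\bigr).
\]
Since $(\sqrt z\,\tilde e-1)^2=M\tilde e^2$, the terms with $\Pi$ cancel, and Lemma \ref{lem:M} gives \eqref{eq:upper}.

For unweighted sets $\tau(M)=\rho+o(1)$. The function $x/(\sqrt z-\sqrt x)^2$ is convex, so Jensen's inequality gives $\rho\le(\sqrt z-1)^2+o(1)$. We may assume that the upper bounds converge, to a limit that is necessarily at least $1$. Letting $z$ decrease to this limit proves the first assertion.

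For the second, assume that the lower bounds converge to $A$. If $A=0$, Landau's theorem suffices. Otherwise fix $0<\alpha<\sqrt A$, and use Corollary \ref{cor:master} with $M=e=\tilde e=1$, $z=\alpha^2$ and $\tilde z=\alpha^2+\alpha$. Since $\tau(\Pi)=1+\alpha^2\tau(J)$, it reads
\[
1+\alpha^2\tau(J)\le\rho-\alpha^2-2\alpha+\alpha^2\tau(J)+o(1).
\]
Thus $\rho\ge(1+\alpha)^2-o(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:weights}]
As $\kappa\le2$, we can fix $r$ with $5.8\le r<\frac{\sqrt\kappa+1}{\sqrt\kappa-1}$. It suffices to prove $\rho\ge r^2-o(1)$. Put $\alpha=r-1$, and scale the weights so that the bounds are fixed numbers with $\alpha^2<A\le B<(r+1)^2$. For $x\ge0$ define
\begin{gather*}
x_+=\max(x,0.52),\qquad y=\tfrac12\bigl(1-\sqrt{2x_+-1}\bigr)\le0.4,\\
a=\frac y{r-y},\qquad b=\frac{(x_+-x)(1+a)^2}{2\alpha-3}\ge0 .
\end{gather*}
Then $x_+=(1-y)^2+y^2$. Since $\frac98(r+1)^2-\alpha^2\le r^2$, we have
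\begin{equation}\label{eq:bracket}
\begin{split}
1-2\alpha a+\tfrac98(r+1)^2a^2-(2\alpha-3)b&\le(1+a)^2x_+-(2\alpha-3)b\\
&=x(1+a)^2\le x(1+a+4b)^2 .
\end{split}
\end{equation}

Use Corollary \ref{cor:master} with $e=1+3b$, $z=\alpha^2$, $\tilde e=1+a+4b$ and $\tilde z=\alpha^2+\alpha$. Here $T_{\tilde e}-\tilde z=(T_e-z)+T_{a+b}-\alpha$ and $\alpha^2\tau(J)=\tau(e\Pi)-1$. So the right side of \eqref{eq:master} is, up to $o(1)$,
\[
\tau\bigl(M(1+2a+5b)\bigr)-r^2+\tau(T_{a+b}JT_{a+b})+\tau\bigl((1-2\alpha a-(2\alpha-3)b)\Pi\bigr).
\]
We have $G\le(r+1)^2$. Also $T_e-z\ge3T_b\ge0$, which gives $T_bJT_b\le T_b/3$. Hence
\begin{align*}
\tau(T_{a+b}JT_{a+b})&\le\tfrac98\tau(T_aJT_a)+9\tau(T_bJT_b)\\
&\le\tfrac98(r+1)^2\tau(a^2\Pi)+3\tau(Mb)+o(1).
\end{align*}
As $\Pi\ge0$, inequality \eqref{eq:bracket} disposes of the terms with $\Pi$, and we are left with
\[
r^2\le\tau\bigl(M(1+2a+8b)\bigr)+o(1).
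\]
Put $v=1-\sqrt x$. From \eqref{eq:upper} with $\sqrt z=r+1$, and $(1+v/r)^{-2}\ge1-2v/r$, we get
\[
\tau\bigl(M(1-2v/r)\bigr)\le r^2+o(1).
\]
Combining the last two inequalities with the factors $\frac{r+1}2$ and $\frac{r-1}2$ gives
\[
r^2\le\tau(\Phi(M))+o(1),\qquad\Phi(x)=x\Bigl(1+(r+1)(a+4b)+\frac{r-1}r\,v\Bigr).
\]
Since $\tau(1_{\ell^2})=\rho$, it remains to check that $\Phi\le1$.

If $x\ge0.52$, then $b=0$ and $v\le y$, so $\Phi\le x\bigl(1+2y+\frac{(r+1)y^2}{r(r-y)}\bigr)$. For $y\le-2$ the bracket is at most $1-0.8|y|<0$. For $-2\le y\le0.4$,
\[
\Phi\le(1-2y+2y^2)(1+2y+\tfrac14y^2)=1-\tfrac14y^2(7-14y-2y^2)\le1 .
\]
If $x\le0.52$, then $(r+1)a\le0.51$ and $4(r+1)b\le4.8(0.52-x)$. Using $x^{3/2}\ge x-\frac4{27}$, we find
\[
\Phi\le5.006x-4.8x^2-x^{3/2}\le\frac{4.006^2}{19.2}+\frac4{27}<1.\qedhere
\]
\end{proof}

\section{Random selection and optimal irregular sampling}

\subsection{A random selection inequality}
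The set in Theorem \ref{th:constr} will be a periodic random subset of a dense lattice. Limiting spectral distributions of random subsets of frames are studied in \cite{AF,HZG,Ku}. We need an inequality valid for every vector, and we prove the version required here. The argument combines the moving barrier of \cite{BSS} with the method of random characteristics \cite{SW}.

\begin{proposition}\label{pr:random}
Fix $K,\eta,\eps,c_0>0$. Let $0<p\le\mu=e^{-c_0d}$ and $\log N=o(d^2)$. Let $\Xi\ge0$ be an $N\times N$ matrix with constant diagonal $\gamma$ and other entries of modulus at most $\mu$. Let $\sigma\in\R$ and $q=\sigma/(1+\sigma\gamma)$. Assume that
\[
\gamma,\ |\sigma|,\ \|p\Xi\|\le K,\qquad1+\sigma\gamma\ge\eta,\qquad q^2r_0\le1-\eta,
\]
where $r_0=\max_xp\sum_y|\Xi_{xy}|^2$. Let $S$ contain each index independently with probability $1-e^{-p}$. Then for large $d$, with probability at least $1-e^{-c_1d^2}$,
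\[
1+\Xi^{1/2}\bigl((\sigma+\eps)\one_S-p(q-\eps)\bigr)\Xi^{1/2}\ge0 .
\]
The constant $c_1>0$ and the threshold for $d$ are uniform in $\Xi$ and $\sigma$.
\end{proposition}

\begin{proof}
Give each index an independent exponential clock of rate $p$, and let $S$ consist of those that ring before time $1$. Let $U$ be the set of indices that have not yet rung at time $s$. We evolve a diagonal matrix $\Delta$, starting from $0$. Put
\[
H=1+\Xi^{1/2}\Delta\,\Xi^{1/2},\qquad\GG=\bigl(\Xi^{1/2}H^{-1}\Xi^{1/2}\bigr)\big|_{U\times U},\qquad q_i=\frac\sigma{1+\sigma\GG_{ii}} .
\]
For $i\in U$ let $\Delta_i'=-pq_i$. When $i$ rings, add $\sigma$ to $\Delta_i$ and freeze it. Let $\GG_i$ denote the $i$th column of $\GG$. Between jumps, $\GG'=p\sum_{i\in U}q_i\GG_i\GG_i^*$. When $i$ rings, $q_i\GG_i\GG_i^*$ is subtracted from $\GG$ and the index $i$ is deleted. Thus the drift exactly compensates the jumps.

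Put $e_{xy}=\GG_{xy}-\gamma\delta_{xy}$, $Y=p\GG$ and $r_x=p\|\GG_x\|^2$. For a small fixed $\eta'>0$, the solution of $\bar r'=(q^2+\eta')\bar r^2$, $\bar r(0)=r_0+\eta'$, is bounded by $C$ on $[0,1]$. Stop the process when one of the following first occurs:
\begin{equation}\label{eq:stop}
\max|e_{xy}|\ge\mu^{1/2},\qquad\|Y\|\ge\mu^{-1/4},\qquad\max r_x\ge\bar r(s).
\end{equation}
Until then $q_i=q+O(\mu^{1/2})$. Also $H$ stays positive definite: a jump is a rank one change that multiplies $\det H$ by $1+\sigma\GG_{ii}>0$, and between jumps $\log\det H$ has bounded derivative. If the process is not stopped by time $1$, then at that time $\Delta\le(\sigma+\eps)\one_S-p(q-\eps)$, and the conclusion follows.

Let $k\le d$ be even, and consider
\begin{gather*}
\Phi_1=N^2\mu^k+\sum_{x,y\in U}|e_{xy}|^k,\qquad\Phi_2=N(Ck)^k+\tr Y^k,\\
\Phi_3=\sum_{x\in U}\exp\bigl(\mu^{-1/4}(r_x-\bar r)\bigr).
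\end{gather*}
Deleting an index decreases each of them. We show that, before stopping, the generator $\mathcal L$ of the process satisfies $\mathcal L\Phi_j\le Ck^2\Phi_j$.

Consider $\Phi_1$. For $i\ne x,y$ the jump $w$ of $e_{xy}$ satisfies $|w|\le C|e_{xi}||e_{iy}|\le|e_{xi}|/(k+1)$. Its first order effect on $|e_{xy}|^k$ cancels with the drift. The remainder is at most
\[
k^2(|e_{xy}|+|w|)^{k-2}|w|^2\le Ck^2\bigl(|e_{xy}|^k+|e_{xi}|^k\bigr)|e_{iy}|^2 .
\]
Multiply by $p$ and sum over $x,y,i$, using $r_y,r_i\le C$. The result is at most $Ck^2\Phi_1$. The drift coming from $i\in\{x,y\}$ contributes at most $Ckp|e_{xy}|^{k-1}\le Ck(|e_{xy}|^k+\mu^k)$.

Consider $\Phi_2$. The matrices $Z_i=pq_i\GG_i\GG_i^*$ have rank one, $\|Z_i\|\le C$, and $p\sum Z_i^2\le CY^2$. For a unit vector $v$, H\"older's inequality gives $\prod_l\langle Y^{m_l}v,v\rangle\le\langle Y^{\sum m_l}v,v\rangle$. Expanding the power therefore yields
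\[
\tr(Y-Z_i)^k\le\tr Y^k-k\tr(Y^{k-1}Z_i)+k^2\tr\bigl((Y+C)^{k-2}Z_i^2\bigr).
\]
Hence $\mathcal L\Phi_2\le Ck^2\tr(Y+C)^k\le Ck^2\Phi_2$.

Consider $\Phi_3$. For $i\ne x$ the jump of $r_x$, before deletion, is
\[
j_i=-2q_i\re\bigl(\overline{\GG_{ix}}\,p(\GG^2)_{ix}\bigr)+q_i^2|\GG_{ix}|^2r_i .
\]
Thus $|j_i|\le C\mu^{1/2}$ and $p\sum_{i\ne x}j_i^2\le C\mu(\|Y\|^2+1)r_x\le C\mu^{1/2}$. The drift of $r_x$ plus $p\sum_{i\ne x}j_i$ is at most $\max_iq_i^2\,\bar r^2+Cp\le\bar r'$. Since $e^w\le1+w+w^2$ for $|w|\le1$, we get $\mathcal L\Phi_3\le C\Phi_3$.

It follows that the stopped processes $e^{-Ck^2s}\Phi_j$ are supermartingales. By Markov's inequality, \eqref{eq:stop} occurs by time $1$ with probability at most
\[
e^{Ck^2}\bigl(2N^2\mu^{k/2}+2N(Ck)^k\mu^{k/4}+Ne^{-\eta'\mu^{-1/4}}\bigr).
\]
Take $k$ close to a sufficiently small multiple of $d$.
\end{proof}

\subsection{Irregular sampling}
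We now prove Theorem \ref{th:constr}. The norm $\|f\|_*$ is invariant under dilations. So it is enough to find a set of density $1+o(1)$ for which the inequality holds with $D=1$, and with $C\eps$ in place of $\eps$ for an absolute constant $C$. We assume that $\eps$ is small.

\emph{Step 1: the lattice.} By the Conway--Thompson theorem \cite[Theorem II.9.5]{MH}, for large $d$ there is a self-dual lattice $\Gamma_0\subset\R^d$ with minimal distance at least $R/2$. By Banaszczyk's theorem \cite{Ba}, the covering radius of a lattice times the minimal distance of its dual is at most $d/2$. So $\Gamma_0$ has covering radius at most $CR$. Put $\Gamma=\Gamma_0/16$. It has covolume $p=16^{-d}$ and separation at least $R/32$. Its dual $\Gamma^*=16\Gamma_0$ has separation at least $8R$.

Let $\ell=d^5$ and $N=\ell^d$. Choose $S\subset\Gamma/\ell\Gamma$ as in Proposition \ref{pr:random}, and let $\Lambda\subset\Gamma$ be its preimage. The density $\#S/(Np)$ tends to $1$ in probability.

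\emph{Step 2: reduction to a finite matrix.} We consider two kinds of weights $g$:
\begin{enumerate}
\item[(a)] a fixed bounded nonincreasing profile with compact support;
\item[(b)] $g=t_1^{-1}\one_{[0,t_1]}$, where $t_1\ge t_0:=\eps^{-3}$ may depend on $d$.
\end{enumerate}
Put $\tilde g(\xi)=\sup_{|\zeta|\le R/d^2}g(\xi+\zeta)$. Then $\int\tilde g=\int g+o(1)$ and $\int\tilde g^2=\int g^2+o(1)$.

Let $F$ be the Voronoi cell of $\ell\Gamma$, and let $\varphi=|\widehat{\one_F}|^2/|F|$. This is a probability density. Its transform $\hat\varphi(x)=|F\cap(F+x)|/|F|$ vanishes on $\ell\Gamma\setminus\{0\}$, and the translates of $\hat\varphi$ by $\ell\Gamma$ form a partition of unity. As $F$ is convex and contains $B(0,\ell R/64)$, we have $1-\hat\varphi(x)\le64d|x|/(\ell R)$. Averaging this over $x=d^3Z$, with $Z$ Gaussian, shows that $\varphi$ has mass $1-o(1)$ in $B(0,d^{-3})$. The Voronoi cell $F^*$ of $\Gamma^*/\ell$ has radius at most $CR/\ell$. So for a suitable number $\omega=1+o(1)$,
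\begin{equation}\label{eq:dom}
g^+(\xi):=\omega\,(\tilde g*\varphi)(\xi)\ge g(\xi+\zeta),\qquad\zeta\in F^* .
\end{equation}
For $x,y\in\Gamma/\ell\Gamma$ define
\[
\Xi_{xy}=\frac1{|F|}\sum_{k\in\Gamma^*/\ell}g^+(k)e^{2\pi ik\cdot(x-y)}=\omega\sum_{z\in x-y+\ell\Gamma}\widehat{\tilde g}(z)\hat\varphi(z),
\]
where the equality is Poisson's formula. Let $\tilde g_{\rm per}$ be the $\Gamma^*$-periodization of $\tilde g$. The first expression shows that $0\le p\Xi\le\omega\sup\tilde g_{\rm per}$. The second, together with Jensen's inequality and Parseval's identity, shows that
\[
\gamma=\omega\int\tilde g,\qquad r_0\le\omega^2\int\tilde g\,\tilde g_{\rm per},\qquad\max_{x\ne y}|\Xi_{xy}|\le\omega\sup_{|z|\ge R/32}|\widehat{\tilde g}(z)| .
\]

The last quantity is at most $e^{-c_0d}$. Indeed, $\tilde g$ is a superposition of indicators of balls, and those of radius less than $R/2$ contribute $O(2^{-d})$. For any other ball, the Fourier transform divided by the volume is
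\[
O(\sqrt d)\int_{-1}^1(1-y^2)^{(d-1)/2}e^{iay}\dd y,\qquad a\ge c_2d,
\]
with an absolute $c_2>0$. Move the contour to $y+i\delta(1-y^2)$ with $\delta$ small and fixed. The integrand is then at most $\bigl((1+3\delta^2)e^{-2c_2\delta}\bigr)^{(d-1)/2}$, which is exponentially small.

If $\Delta$ is a real $\ell\Gamma$-periodic function on $\Gamma$ and $f$ is bandlimited, then
\[
\sum_{x\in\Gamma}\Delta_x|f(x)|^2=\int_{F^*}\frac1{|F|}\sum_{x\in\Gamma/\ell\Gamma}\Delta_x\Bigl|\sum_{k\in\Gamma^*/\ell}\hat f(\zeta+k)e^{2\pi ik\cdot x}\Bigr|^2\dd\zeta .
\]
If $1+\Xi^{1/2}\Delta\,\Xi^{1/2}\ge0$, the integrand is at least $-\sum_k|\hat f(\zeta+k)|^2/g^+(k)$. By \eqref{eq:dom}, the conclusion of Proposition \ref{pr:random} therefore implies
\begin{equation}\label{eq:form}
(\sigma+\eps')\|f\|_\Lambda^2+\|f\|_g^2\ge(q-\eps')\,p\sum_{x\in\Gamma}|f(x)|^2,
\end{equation}
where $\eps'>0$ is the tolerance used in the proposition.

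\emph{Step 3: weights of type \textup{(b)}.} A ball of radius $\varrho<4R$ contains at most one point of $\Gamma^*$. A ball of radius $\varrho\ge4R$ contains at most $(1+\varrho/4R)^d\le(\varrho/2R)^d$. So $\tilde g_{\rm per}\le\eps^3$ for large $d$, and $p\sum_\Gamma|f(x)|^2\le\eps^3\|f\|_g^2$. Take $\sigma=\eps-1$ and $\eps'=\eps$. Then $|q|\le2/\eps$, the proposition applies, and \eqref{eq:form} gives
\begin{equation}\label{eq:high}
\|f\|_\Lambda^2\le(1+C\eps)\|f\|_g^2 .
\end{equation}
With probability $1-o(1)$ this holds for all the $O(d\log d)$ values $t_1=t_0(1+\eps)^j\le2d^{2d}$, and hence for all $t_0\le t_1\le d^{2d}$. For larger $t_1$ it holds even for the whole lattice $\Gamma$. Indeed, by the bound on the covering radius, a ball of volume $t_1$ then contains at most $(1+C/d^2)^dpt_1$ points of $\Gamma^*$.

\emph{Step 4: weights of type \textup{(a)}.} Now the translates of $\tilde g$ by $\Gamma^*$ are disjoint. So $p\sum_\Gamma|f(x)|^2=\|f\|_2^2$ and $r_0\le\int g^2+o(1)$. Fix $\sigma$ with $1+\sigma\int g>0$. For $\zeta\ge0$ put
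\[
g_\zeta=\frac g{1+\zeta g},\qquad q_\zeta=\frac\sigma{1+\sigma\int g_\zeta}.
\]
The function $q_\zeta-\zeta$ tends to $-\infty$ and has derivative $q_\zeta^2\int g_\zeta^2-1$. So there is a $\zeta$ at which this derivative is negative and $q_\zeta-\zeta>q_0-\eps'$. The proposition applies to $g_\zeta$, and $\|f\|_{g_\zeta}^2=\|f\|_g^2+\zeta\|f\|_2^2$. Hence, with probability $1-o(1)$,
\[
(\sigma+\eps')\|f\|_\Lambda^2+\|f\|_g^2\ge(q_0-3\eps')\|f\|_2^2 .
\]
For $x,y\ge0$ we have $\sup_{s>-1}\bigl(\frac s{1+s}y^2-sx^2\bigr)=(x-y)^2$. By compactness, finitely many values of $s=\sigma\int g$ approximate this supremum within $\eps^2(x^2+y^2)$. Taking $\eps'$ small, we obtain with probability $1-o(1)$
\begin{equation}\label{eq:low}
\bigl|\,\|f\|_\Lambda-\|f\|_2\bigr|\le(1+C\eps)\Bigl(\int g\Bigr)^{1/2}\|f\|_g+C\eps\|f\|_2 .
\end{equation}

\emph{Step 5: general weights.} Choose a finite family of nonincreasing step profiles with compact support and the following property. Every nonincreasing profile bounded by $\eps^{-2}$ and supported in $[0,t_0]$ lies below a member of the family whose integral is larger by at most $\eps^2$. Fix a set $\Lambda$ of density $1+o(1)$ that satisfies \eqref{eq:low} for this family and \eqref{eq:high} for all $t_1\ge t_0$.

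Let $g$ be nonincreasing with $\int g=1$ and $\|f\|_g<\infty$. Write $g=g_1+g_2$, where $g_2=\min(g,g(t_0))$. Put $\gamma_i=\int g_i$ and $\hat f_i=\hat fg_i/g$. Then
\[
f=f_1+f_2,\qquad\|f\|_g^2=\|f_1\|_{g_1}^2+\|f_2\|_{g_2}^2 .
\]
Inequality \eqref{eq:high} says that $VgV^*\le1+C\eps$ for each weight of type (b), and $g_2$ is a superposition of such weights with total mass $\gamma_2$. Also $g_2\le\eps^3$. Therefore
\[
\|f_2\|_\Lambda\le(1+C\eps)\sqrt{\gamma_2}\,\|f_2\|_{g_2},\qquad\|f_2\|_2\le\eps\|f\|_g .
\]
Replacing $g_1$ by $\min(g_1,\eps^{-2})$ increases $\|f_1\|_{g_1}$ by at most $\eps\|f\|_2$. So \eqref{eq:low} gives
\[
\bigl|\,\|f_1\|_\Lambda-\|f_1\|_2\bigr|\le\sqrt{\gamma_1}\,\|f_1\|_{g_1}+C\eps(\|f\|_g+\|f\|_2).
\]
Add these estimates and use Cauchy--Schwarz with $\gamma_1+\gamma_2=1$:
\[
\bigl|\,\|f\|_\Lambda-\|f\|_2\bigr|\le(1+C\eps)\|f\|_g+C\eps\|f\|_2 .
\]
Taking the infimum over $g$ completes the proof of Theorem \ref{th:constr}. \qed

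\begin{remark}
Three questions remain open. We expect Theorem \ref{th:weights} to hold for every $\kappa>1$, but for $\kappa>2$ we have proved the lower bound only for well separated unweighted sets. Lemma \ref{lem:orth} needs an upper sampling bound independent of $d$, so Theorem \ref{th:besov}(i) says nothing about sets that are merely sets of uniqueness. Finally, Section 2 uses compactness and gives no rate of convergence in $d$.
\end{remark}

\end{document}
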